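\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rque}[theo]{Remark}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cA}{\mathcal{A}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\bR}{\mathbf{R}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\gp}{\mathfrak{p}}\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gm}{\mathfrak{m}}\newcommand{\gn}{\mathfrak{n}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\Fitt}{Fitt}
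\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Adjoint Selmer groups without large image]{The adjoint Selmer group of a Hilbert modular form without a large image hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Hilbert newform over a totally real field $F\neq\Q$, and let $p$ be a prime of good reduction which is large compared with the weight. Dimitrov expressed the order of the adjoint Selmer group of $f$ in terms of $L(\Ad^0f,1)$ when the residual representation has large image. We remove this hypothesis, with one exception: forms of parallel weight congruent to a twist of a level one Eisenstein series. The residual representation may be reducible or dihedral, and $f$ may be a CM form or a base change. The ratio of the two sides is spread out over a Taylor--Wiles family and shown to be a unit in codimension one.
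\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

\subsection{Statement of the main results.}

Throughout, $F$ is a totally real field of degree $d\geq 2$, with Galois closure $\widetilde F$ and set of real embeddings $J_F$. Let $f$ be a Hilbert newform over $F$ of level $\gn$ and weight $k=(k_\tau)_{\tau\in J_F}$, the $k_\tau\geq2$ having the same parity, and put $k_0=\max k_\tau$. Fix an isomorphism $\C\cong\overline{\Q}_p$ for a prime $p$ such that

\medskip\noindent
$(\star)$\quad $p$ is unramified in $F$, prime to $\gn$, and $p-1>\sum_\tau(k_\tau-1)$.

\medskip\noindent
In particular $p\geq5$. Let $V_f$ be the $p$-adic representation of $G_F$ attached to $f$, over a large finite extension $E$ of $\Q_p$ with integers $\cO$ and uniformizer $\varpi$. As $E$ is large, $V_f$ has a stable lattice $T$ whose reduction $\rho$ is semisimple. Put $A=\Ad^0T\otimes E/\cO$. We write $[X]$ for the Fitting ideal of a finite $\cO$-module $X$, and $\chi_p$ for the cyclotomic character. Under $(\star)$ the Tamagawa ideal is
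$\Tam=\prod_{v\mid\gn}[H^1(I_v,\Ad^0T)^{G_{F_v}}_{\rm tors}]$ (see \cite[\S7.3]{Di}).

Let $H_f$ be the $2^d$-dimensional piece cut out by $f$ in the middle cohomology of the Hilbert modular variety. The form $f$ has a Betti class $\delta(f)$, normalized as in \cite[\S7.1]{Di}, and a de Rham class $\omega_f$, normalized by the $q$-expansion. The contragredient newform $f^\vee$ gives the same objects for the dual local system. By \cite{BL,Ne} there is a $G_{\widetilde F}$-isomorphism
\[
\iota:H_f\longrightarrow V_f^{\otimes}:=\textstyle\bigotimes_{\tau\in J_F}V_f^\tau ,
\]
where the $V_f^\tau$ are the conjugates of $V_f$. Let $\iota':H_{f^\vee}(d)\to(V_f^\otimes)^*$ be a multiple of its contragredient. Scale $\iota$ and $\iota'$ so that $\iota\omega_f$ and $\iota'\omega_{f^\vee}$ generate the last step of the Hodge filtration in the Fontaine--Laffaille modules of $\bigotimes T^\tau$ and of its dual. The period of $f$ is
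\[
\Omega_f=\langle\iota\,\delta(f),\ \iota'F_\infty\delta(f^\vee)\rangle ,
\]
where $F_\infty$ is $\diag(1,-1)$ at all infinite places. Up to a $p$-adic unit it does not depend on $\iota$ (Remark \ref{indep}). With this period the conjecture of Bloch and Kato \cite{BK} takes the following form.

\begin{conj}
There is an equality of fractional ideals
\begin{equation}\label{BK}
\left(\frac{\Gamma(\Ad^0f,1)\,L(\Ad^0f,1)}{\Omega_f}\right)
=\frac{\Tam\cdot[H^1_{\rm f}(F,A)]}{[H^0(F,A)]\,[H^0(F,A(1))]}.
\end{equation}
\end{conj}

Call $f$ \emph{exceptional} at $p$ if $k$ is parallel and $\rho$ is a twist of $1\oplus\overline\chi_p^{\,k_0-1}$.

\begin{theoA}
Assume $(\star)$. If $f$ is not exceptional at $p$, then $H^1_{\rm f}(F,A)$ is finite and \eqref{BK} holds. In particular, for a newform of non-parallel weight, \eqref{BK} holds at every prime satisfying $(\star)$.
\end{theoA}

\begin{rque}
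Dimitrov \cite[Theorem B]{Di} proves \eqref{BK} under $(\star)$ and the hypothesis (LI) that the image of $G_{\widetilde F}$ under $\bigotimes\rho^\tau$ is irreducible of order divisible by $p$. In that case the two $H^0$ vanish. Moreover integral cohomology cuts out in $H_f$ a lattice isomorphic to $\bigotimes T^\tau$, so that $\Omega_f$ is his product $\Omega_f^+\Omega_f^-$. Hypothesis (LI) fails at all Eisenstein and dihedral primes. For a CM form or a base change it fails at every prime.
\end{rque}

\begin{rque}
The case $F=\Q$ is treated by Diamond, Flach and Guo \cite{DFG} when $\rho$ is irreducible over $\Q(\zeta_p)$. Later exact formulae, such as those of \cite{TU,IKM}, also assume residual irreducibility. The vanishing theorem of Caraiani and Tamiozzo \cite{CT}, which supersedes the one used in \cite{Di}, needs non-solvable image. Without residual hypotheses, Newton and Thorne \cite{NT} proved that the Selmer group is finite; see Khare and Patrikis \cite{KP} for effective bounds. What is new in Theorem A is the exact order.
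\end{rque}

\begin{rque}
We do not prove \eqref{BK} for exceptional $f$. In that case $\rho$ is scalar on $G_{F(\zeta_p)}$ and there are no Taylor--Wiles primes. We do not weaken $(\star)$, and our use of units excludes $F=\Q$. As in \cite{Di}, we do not compare $\Omega_f$ with the Deligne period of the adjoint motive.
\end{rque}

\subsection{General strategy of the proof.}

For a newform $g$ congruent to $f$, let $u(g)$ be the ratio of the two sides of \eqref{BK}. It can be normalized so that it becomes a rational function on a Taylor--Wiles family through $f$. A rational function on a normal local scheme is a unit as soon as it is a unit in codimension one. So it suffices to study the height one primes of the family, and never its closed point.

For a suitable family the Galois representations at these primes have large image (\S2). For $d=2$ finitely many divisors escape, and they are treated in \S6. At a prime with large image we compare both sides of \eqref{BK} with the different of the Hecke algebra. For the $L$-value this is done in \S3, by the $q$-expansion argument of \cite{FJ,Di}. No vanishing of torsion is needed. For the Selmer group it follows from an isomorphism $\cR=\cT$ at that prime (\S5). This isomorphism rests on a form of Ihara's lemma, on Mazur's principle and on Carayol's lemma (\S4).

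Patching at non-closed points is due to Skinner and Wiles \cite{SW} and was developed by Pan \cite{Pan}. The use of ultraproducts comes from Scholze \cite{Sc}. Determinants of Selmer complexes in Taylor--Wiles systems appear in the work of Fouquet \cite{Fo}.

From now on $(\star)$ holds and $f$ is not exceptional.

\section{Taylor--Wiles families.}

\subsection{The residual representation.}

\begin{lemma}\label{residual}
The representation $\rho$ is not a twist of any $1\oplus\overline\chi_p^{\,j}$, and it is not isomorphic to $\rho\otimes\overline\chi_p^{(p-1)/2}$. Some element of $\rho(G_{F(\mu_{p^\infty})})$ has distinct eigenvalues.
\end{lemma}

\begin{proof}
Let $v\mid p$ have degree $n$. By Fontaine--Laffaille theory, the ratio of the two characters of $I_v$ in $\rho$ is a product $\prod\omega_i^{a_i}$ over the fundamental characters of level $2n$. Here $|a_i|=k_\tau-1$ when $\omega_i$ lies over $\tau$. If $\rho$ is reducible we may use level $n$. The ratio equals $\overline\chi_p^{\,j}$ if and only if $a_i-j=pc_{i+1}-c_i$ for some integers $c_i$.

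Suppose $\rho$ is a twist of $1\oplus\overline\chi_p^{\,j}$. Taking extrema over all embeddings gives
\[
(p-1)(\max c-\min c)\leq\max a-\min a<p-1 .
\]
So the $c_i$ are all equal, hence so are the $a_i$, and $f$ is exceptional.

Suppose $\rho\cong\rho\otimes\overline\chi_p^{(p-1)/2}$. Then $2a_i=pc'_{i+1}-c'_i$ with all $c_i'$ odd. Since $|a_i|<p-1$ we have $|c_i'|=1$. Thus $2(k_\tau-1)\geq p-1$ for all $\tau$, which contradicts $(\star)$ because $d\geq2$.

If the last assertion fails, the projective image of $G_{F(\mu_{p^\infty})}$ is a normal $p$-subgroup of that of $G_F$. It is trivial as $\rho$ is semisimple, and we are in the first case.
\end{proof}

\subsection{Deformation rings and the Selmer determinant.}\label{graded}

Fix a finite set $\Sigma$ of primes not above $p$. We require it to contain the divisors of $\gn$ and of the different $\mathfrak d$, and two primes of distinct residue characteristics. Let $S\supset\Sigma$ be finite and prime to $p$.

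Suppose first that $\rho$ is reducible. Fix a complex conjugation $c$ and a basis in which $\rho$ is diagonal and $\rho(c)=\diag(1,-1)$. Let $\cA_S$ classify the lifts of $\rho$ which send $c$ to $\diag(1,-1)$, have determinant $\det V_f$, are unramified outside $Sp$, and are Fontaine--Laffaille at $p$. Conjugation by the diagonal torus grades $\cA_S$, the off-diagonal entries having weights $\pm1$. Let $\cR_S$ be the part of weight $0$; it is topologically generated by traces. If $\rho$ is irreducible, let $\cA_S=\cR_S$ be the usual deformation ring for these conditions, with the trivial grading.

Let $\cF_S$ be the finite set of newforms $g$ of weight $k$ and level prime to $p$ such that $V_g$ has a lattice which is such a lift. Let $\cT_S$ be the image of $\cR_S$ in $\prod_{g\in\cF_S}\overline{\Z}_p$. It contains the normalized Hecke operators at $p$, which are divided traces of Frobenius on the universal Fontaine--Laffaille module (see \cite{Sk}). We regard $\cT_S^*=\Hom_\cO(\cT_S,\cO)$ as a fractional ideal by means of the trace.

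Let $(D_\tau,\Fil_\tau)_{\tau\in J_F}$ be the universal Fontaine--Laffaille module over $\cA_S$. Choose homogeneous generators $e$ of $\bigotimes\Fil_\tau$ and $e^\vee$ of $\bigotimes(D_\tau/\Fil_\tau)^*$. Then $\nu=e\otimes e^\vee$ generates
\[
\cN=\textstyle\bigotimes_\tau\Hom(D_\tau/\Fil_\tau,\Fil_\tau).
\]
Write $\cN_g$ for the same line formed with $D_{\rm dR}(V_g)$.

Consider the Selmer complex of $\Ad^0\rho$ with the Fontaine--Laffaille condition at $p$ and no condition at $S$. The condition at $p$ is formally smooth \cite[\S2.4.1]{CHT}. Obstruction theory therefore presents $\cA_S$ with generators dual to $H^1$ and relations indexed by a basis of $H^2$, compatibly with the grading. We have $H^3=0$ because $S\neq\varnothing$.

In the reducible case let $d_\pm$ be the number of factors of $\cN$ of weight $\pm1$. Apply the Euler characteristic formula to the three characters in $\Ad^0\rho$. It shows that generators outnumber relations by $d_+$, $d_-$ and $1-d$ in weights $1$, $-1$ and $0$. Thus
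\[
\cA_S=\cO[[x_0,\dots,x_m]]/(h_1,\dots,h_m),
\]
with $x_a$ and $h_b$ homogeneous of weights in $\{0,\pm1\}$, and $m$ bounded in terms of $\#S$. Let $w_a$ be the weight of $x_a$. By Euler's relation,
\[
\theta=\pm x_i^{-1}\det(\partial h_b/\partial x_a)_{a\neq i}
\]
does not depend on the index $i$ of weight $1$. It has weight $d_--d_+$, so $\theta\nu$ has weight $0$. Hence
\[
\Theta_S(g)=\theta\nu\in\cN_g\qquad(g\in\cF_S)
\]
does not depend on the lattice at which it is evaluated. In the irreducible case there are as many generators as relations, and $\theta$ is the Jacobian determinant.

\begin{lemma}\label{theta}
If $\Theta_S(f)\neq0$, then $H^1_{\rm f}(F,A)$ is finite and
\[
\theta(T)\,\cO=\frac{\Tam\cdot[H^1_{\rm f}(F,A)]}{[H^0(F,A)]\,[H^0(F,A(1))]}\prod_{v\in S}L_v(\Ad^0f,1)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $H^1_S$ be the Selmer group with no condition at $S$. In the reducible case $\theta(T)$ is the determinant of the complex $\cO^m\to\cO^{m+1}\to\cO$, whose maps are the Jacobian matrix and $(w_ax_a)_a$. Its last two cohomology groups are dual to $H^1_S(F,A)$ and $H^0(F,A)$. Hence $\theta(T)\cO=[H^1_S(F,A)]/[H^0(F,A)]$. The same holds in the irreducible case.

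By the Euler characteristic formula $H^1_{\rm f}(F,\Ad^0T(1))$ is then torsion, so it equals $H^0(F,A(1))$. It injects into $H^1_{\rm f}(F_v,\Ad^0T(1))=H^0(F_v,A(1))$ for $v\in S$. Poitou--Tate duality gives
\[
[H^1_S(F,A)]\,[H^0(F,A(1))]=[H^1_{\rm f}(F,A)]\prod_{v\in S}[H^0(F_v,A(1))].
\]
Finally $[H^0(F_v,A(1))]$ is $L_v(\Ad^0f,1)^{-1}$ times the Tamagawa factor at $v$ \cite[\S7.3]{Di}.
\end{proof}

The products $j_0=x_ix_{i'}$ with $w_i=1$ and $w_{i'}=-1$ cut out the reducible locus of $\Spec\cR_S$. We call $\cR_S[1/j_0]$ a \emph{chart}. Setting $x_i=1$ sends elements of weight $n$ into $j_0^{-|n|}\cR_S$. In this way a chart carries a two-dimensional representation, together with $e$, $e^\vee$, $\nu$ and $\theta$. The differentials of the $x_a/x_i^{w_a}$, $a\neq i$, generate the continuous differentials of the chart, with relations $d(h_b/x_i^{w(h_b)})$. Therefore
\begin{equation}\label{fitt}
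\Fitt(\Omega_{\cR_S/\cO})[1/j_0]=\theta\,\cR_S[1/j_0].
\end{equation}
If $\rho$ is irreducible we take $j_0=1$.

\subsection{Passing to the limit.}\label{limit}

Fix a non-principal ultrafilter on $\mathbb N$. Limits and the words ``almost all'' refer to it. A \emph{Taylor--Wiles family} is a sequence of sets $Q_N=\{q_{1,N},\dots,q_{r,N}\}$ of primes of degree one with the following properties. Their residue characteristics are distinct and prime to $\Sigma p$. Their norms are $\equiv1\pmod p$ and tend to $1$ in $\Z_p$. Each $\rho(\Frob_q)$ has distinct eigenvalues. We choose one eigenvalue $\alpha_q$, the first diagonal entry if $\rho$ is reducible.

Write $\cR_N,\cT_N,\cF_N$ for the objects attached to $S_N=\Sigma\cup Q_N$. Every lift of $\rho$ is a sum of two characters at $q\in Q_N$. So $\cR_N$ is an algebra over $B_N=\cO[\Delta_N]$, where $\Delta_N$ is the $p$-part of $\prod_{q\in Q_N}(\cO_F/q)^\times$.

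Ultraproducts are written in boldface: $\bR,\bT,\bB$ and so on. Their completions at the maximal ideal are $\cR_\infty$, $\cT_\infty$ and
\[
\Lambda=\cO[[\Z_p^r]]=\cO[[y_1,\dots,y_r]].
\]
These are Noetherian quotients of $\bR,\bT,\bB$, and we identify their primes with primes of the latter rings. For almost all $N$ the integer $m$ and the weights are the same, so charts make sense in the limit.

For $v\in S$ let $J_v=\left(\begin{smallmatrix}1+v&v^{-1}\mathfrak d^{-1}\\0&1\end{smallmatrix}\right)$, a group of pro-order prime to $p$. The standard additive character, applied to the upper right entry, is a character of $J_v$. In a generic irreducible representation of $\GL_2(F_v)$ its eigenspace is a line, spanned by the Kirillov function $1_{1+v}$. We call this the \emph{Whittaker line}.

Take the quaternion algebra over $F$ which is split at all finite places and at no real place if $d$ is even, or at one real place if $d$ is odd. Let $\sigma$ be a lattice in a smooth representation of a maximal compact subgroup at $\Sigma$. At $q\in Q_N$ take the subgroup of the Iwahori group on which the ratio of the diagonal entries has trivial $p$-part. Let $M_N(\sigma)$ be the corresponding space of algebraic modular forms, or the $c$-invariants in $H^1$ of the Shimura curve. We take it with the weight and central character of $f$, and localize it at $\rho$ and at $U_q-\alpha_q$.

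Stabilizers have order prime to $p$, since $[F(\zeta_p):F]>2$. By Lemma \ref{residual}, one-dimensional automorphic representations do not contribute, even modulo $\varpi$. The usual arguments of the Taylor--Wiles method therefore apply. The module $M_N(\sigma)$ is exact in $\sigma$ and free over $B_N$. Its coinvariants at a subset of $Q_N$ form the module with that subset removed. A form $g\in\cF_N$ occurs in it with the multiplicity of $\sigma$ in $\pi_{g,\Sigma}$.

Let $M_N$ be the module obtained by inducing the Whittaker characters at a sufficiently small level. Each $g\in\cF_N$ occurs in it exactly once. We record three consequences.

\begin{enumerate}
\item[(a)] $\bT$ is finite over $\bB$ and $\cT_\infty=\bT\otimes_{\bB}\Lambda$. Indeed $\cT_N$ has boundedly many algebra generators, each integral of bounded degree over $B_N$.
\item[(b)] $M_\infty$ is finite free over $\Lambda$, and its support is $\Spec\cT_\infty$ because $\Fitt_{\cT_N}M_N=0$. So every irreducible component of $\Spec\cT_\infty$ is finite and surjective over $\Spec\Lambda$.
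\item[(c)] Each component contains a point $g\in\cF_\Sigma$, over $y=0$. By multiplicity one, the image of $\cT_\infty$ in $\operatorname{End}M_\infty$ is \'etale over $\Lambda$ at $g$. So the length of $M_\infty(\sigma)$ at the generic point of the component is the multiplicity of $\sigma$ in $\pi_{g,\Sigma}$. As $\pi_g$ is generic, its inertial types and monodromy at $\Sigma$ are those of that generic point.
\end{enumerate}

\subsection{Primes with large image.}

A prime $\gp$ of $\cT_\infty$ lying in a chart gives a representation $\rho_\gp$ of the group of sequences $G_F^{\mathbb N}$. Let $U$ be the subgroup of sequences with $\rho(\gamma_N)=1$ and $\chi_p(\gamma_N)\to1$.

\begin{defin}
The prime $\gp$ is \emph{good} if $\bigotimes_\tau\rho_\gp^\tau$ is absolutely irreducible on $G_{\widetilde F}^{\mathbb N}$ and $\rho_\gp$ is absolutely irreducible on $U$.
\end{defin}

This is an open condition. For a prime $w$ of norm $q_w$ put
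\[
\ell_w=q_w\tr(\Frob_w)^2-(q_w+1)^2\det(\Frob_w).
\]

\begin{prop}\label{family}
There is a Taylor--Wiles family with the following properties. They persist when $\Sigma$ is enlarged.
\begin{enumerate}
\item A prime of $\cT_\infty$ lying over a prime of height $\leq1$ of $\Lambda$ is good or reducible.
\item Let $0\leq s\leq2$ and let $w_1,\dots,w_s$ be distinct primes not dividing $\gn p$. Consider the reducible primes whose characters are unramified at the $w_i$ and which contain all $\ell_{w_i}$. They map into a closed subscheme of $\Spec\Lambda$ which is flat over $\cO$ and of pure codimension $d-1+s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r\geq d+6$. Choose $\gamma_1,\dots,\gamma_r\in G_{F(\mu_{p^\infty})}$ such that each $\rho(\gamma_i)$ has distinct eigenvalues. There are at most three quadratic characters $\epsilon$ with $\rho\otimes\epsilon\cong\rho$, and we require each of them to be non-trivial on two of the $\gamma_i$. By Lemma \ref{residual} these conditions define a non-empty open set.

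The Kummer pairing with the $\gamma_i$ gives a map $\lambda:F^\times\to\Z_p^r$. For $(\gamma_i)$ outside a countable union of null sets, $\lambda$ sends any $d+1$ or fewer multiplicatively independent elements to $\Z_p$-independent vectors. Fix such $\gamma_i$, and choose $q_{i,N}$ with $\Frob_{q_{i,N}}\to\gamma_i$. For suitable generators, the image of $\alpha\in F^\times$ in $\Delta_N$ tends to $\lambda(\alpha)$.

(1) Let $\gp$ be irreducible. Inertia at $q_i$ is generated by an element $t_i$ with eigenvalues $(1+y_i)^{\pm1}$, and $\rho_\gp(t_i)$ commutes with Frobenius. By the height assumption, $\rho_\gp(t_i)$ has infinite order for all but at most one $i$. So the Zariski closure of the projective image is $\PGL_2$ or the normalizer of a torus.

In the second case the resulting quadratic character is trivial on the kernel of $\rho$, whose image under every lift is pro-$p$. It is thus one of the $\epsilon$ above. Then some Frobenius outside the torus commutes with an element of infinite order in it, which is impossible.

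So the closure is $\PGL_2$. As $q_i$ has degree one, $t_i$ acts non-trivially on exactly one $\rho_\gp^\tau$, and every $\tau$ arises from some conjugate of $t_i$. Hence the projective image of $G_{\widetilde F}^{\mathbb N}$ is dense in $\PGL_2^d$. The image of $U$ is dense in $\PGL_2$, because $U$ is normal with virtually abelian quotient. Thus $\gp$ is good.

(2) On the reducible locus let $\chi$ be the first diagonal character. Its restriction to inertia at $p$ is constant, by the Fontaine--Laffaille condition. Its restriction to inertia at $\Sigma$ has bounded order. Let $\alpha$ be a unit or a generator of a power of $w_i$, and replace it by a fixed power. Global reciprocity gives $\chi((\alpha))=c_\alpha[\lambda(\alpha)]^{\pm1}$, with $c_\alpha\in\cO^\times$ and $[\lambda(\alpha)]$ the group element of $\Lambda$.

If $\alpha$ is a unit, then $\chi((\alpha))=1$. If $\ell_{w_i}=0$, then $\chi(w_i)^2$ takes one of two constant values. So the group elements attached to $d-1+s$ independent vectors take finitely many constant values. The claim follows since $\Lambda$ is flat over the completed group ring of their span.
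\end{proof}

\section{Cohomology of Hilbert modular varieties.}

\subsection{Lattices.}\label{lattices}

Let $S\supset\Sigma$. Let $K$ be maximal outside $S$, and at $v\in S$ a small principal congruence subgroup of a maximal compact subgroup containing $J_v$. Let $Y_K$ be the Hilbert modular variety and $\mathbb V$ the local system of weight $k$ over $\cO$. The assertions below may be checked after an unramified extension of $\cO$, so we may use the Whittaker characters.

The $p$-part of the central class group permutes the components of $Y_K$ freely. Hence taking the eigenspace for the central character of $f$ is exact. It also preserves Poincar\'e duality, once the cup product is divided by the order of this $p$-part.

Take this eigenspace and the Whittaker eigenspaces in $H^d(Y_K,\mathbb V)/\text{torsion}$. Let $H$ be its intersection with $\bigoplus_{g\in\cF_S}H_g$, and let $H_c\subset H$ be the corresponding part of the image of $H^d_c$. Define $H^\vee$ and $H_c^\vee$ from the dual data. By Lemma \ref{residual} the interior cohomology is cuspidal at $\rho$. So $H_c$ is the lattice dual to $H^\vee$, and $H^\vee_c$ is dual to $H$.

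Let $\omega=(\omega_g)$ and $\omega^\vee$ be the de Rham classes of the normalized vectors in the Whittaker lines. Write $\mathrm D$ for the Fontaine--Laffaille functor and $\Fil^{\rm top}$ for the last step of the filtration.

\begin{lemma}\label{three}
\begin{enumerate}
\item $\Fil^{\rm top}\mathrm D(H)=\cT_S^*\,\omega$ and $\Fil^{\rm top}\mathrm D(H^\vee)=\cT_S^*\,\omega^\vee$.
\item $G_{\widetilde F}$ acts on $H/H_c$ through an abelian quotient.
\item For these vectors, $\langle\delta(g),F_\infty\delta(g^\vee)\rangle=c_K\,\Gamma(\Ad^0g,1)L^S(\Ad^0g,1)$, where $c_K$ is a $p$-adic unit independent of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Under $(\star)$, the Fontaine--Laffaille module of $H^d(Y_K,\mathbb V)$ is logarithmic de Rham cohomology, and its $\Fil^{\rm top}$ is the module of integral Hilbert modular forms (\cite[Theorem 5.3]{Fa}, \cite[Theorem 5.13]{Di1}). By exactness of $\mathrm D$, the module $\Fil^{\rm top}\mathrm D(H)$ consists of the integral forms $\sum a_g\omega_g$. Up to units, the non-zero Fourier coefficients of such a form are the traces of $a$ times the normalized Hecke operators prime to $S$. These operators span $\cT_S$. We conclude by the $q$-expansion principle.

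(2) The quotient is a subquotient of the cohomology of the boundary. Each boundary component is aspherical, with group an extension of a group of units by a lattice in $F$. These groups are polycyclic and have the congruence subgroup property, by Chevalley's theorem. So with finite coefficients their higher cohomology dies in the tower of all levels. By Hochschild--Serre, the Galois group acts on boundary cohomology through its action on the cusps of the tower. These are defined over $\Q^{\rm ab}$.

(3) This is the Rankin--Selberg computation of \cite[\S7.2]{Di}. At $v\in S$ the local integral is the volume of $1+v$. Up to a $p$-adic unit the index of the level in the maximal compact subgroup of $\PGL_2(F_v)$ is $q_v^2-1$, which cancels the Euler factor of $\zeta_F(2)$.
\end{proof}

For $g\in\cF_S$ choose $\iota:H_g\cong V_g^\otimes$, and let $\iota^\vee$ be its exact contragredient for the cup product. Put
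\[
\eta_S(g)=\iota\omega_g\otimes\iota^\vee\omega_g^\vee\in\cN_g,
\qquad u_S(g)=\Theta_S(g)/\eta_S(g).
\]
By Lemma \ref{three}(3) and the definition of $\Omega_f$ we have, up to a unit,
\begin{equation}\label{eta}
\eta_S(f)=\frac{\Gamma(\Ad^0f,1)L^S(\Ad^0f,1)}{\Omega_f}\,\nu(T).
\end{equation}

The function $u_S$ lies in $\cT_S\otimes E$. Indeed, replacing $1_{1+v}$ by the characteristic function of the units multiplies $\eta_S$ by a rational constant. The new forms are permuted by $G_E$, once $E$ contains the Gauss sum of the central character. On a chart we write $\eta$ for the coordinate of $\eta_S$ in the basis $\nu$, so that $u=\theta/\eta$.

\subsection{The different of the Hecke algebra.}

Fix any Taylor--Wiles family.

\begin{theo}\label{different}
Let $\gp$ be a good prime. On a chart containing $\gp$, there is $j\in\bT\setminus\gp$ such that $j\eta\,\bT^*\subset\bT$ and $j\eta^{-1}\in\bT^*$.
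\end{theo}

\begin{proof}
Choose $4^d$ elements of $G_{\widetilde F}^{\mathbb N}$ whose images span the endomorphisms of $\bigotimes\rho_\gp^\tau$. Let $j\in\bT\setminus\gp$ be the determinant of this family, multiplied by a high power of $j_0$. For two sequences of $\cT_N$-lattices, write $X\approx Y$ if $j^nX\subset Y$ and $j^nY\subset X$ for some $n$ and almost all $N$. This relation is preserved by $\cO$-duality and by $\mathrm D$. It ignores the forms with $j(g)=0$, so we discard them. We drop $N$ from the notation.

By Cramer's rule, a fixed power of $j$ times each matrix unit $e_{ab}$ of $V^\otimes$ comes from $\cT[G_{\widetilde F}]$. Let $\mathbb L\subset\bigoplus V_g$ be the image of the weight zero part of the universal representation. Then $\mathbb L\approx\cT^2$. Let $\mathbb L^\otimes$ be the image of $\bigotimes\mathbb L^\tau$ in $\bigoplus V_g^\otimes$. Using the matrix units we find fractional ideals $I$ and $I^\vee$ of $\cT$ with
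\[
\iota H\approx I\,\mathbb L^\otimes,\qquad \iota^\vee H^\vee\approx I^\vee\,\mathbb L^{\vee\otimes}.
\]
Here $\mathbb L^\vee$ is the twist of $\mathbb L$ by $(\det V_f)^{-1}$, a lattice in $\bigoplus V_g^*$.

By $(\star)$ the weights of these tensor products lie in an interval of length at most $p-2$. In that range $\mathrm D$ is exact and commutes with tensor products over $\cO$. Since $I\mathbb L^\otimes$ is a quotient of $I\otimes_\cO\bigotimes_\cO\mathbb L^\tau$, we get $\Fil^{\rm top}\mathrm D(I\mathbb L^\otimes)\approx Ie$. Write $\iota\omega=ae$ and $\iota^\vee\omega^\vee=a^\vee e^\vee$, so that $\eta=aa^\vee$. Lemma \ref{three}(1) gives
\[
I\approx a\cT^*,\qquad I^\vee\approx a^\vee\cT^*.
\]

We have $e_{aa}=(e_{ab}e_{ba}-e_{ba}e_{ab})e_{aa}$ for distinct indices. So Lemma \ref{three}(2) shows that a fixed power of $j$ kills $H/H_c$. Thus $H$ is, up to $\approx$, the dual of $H^\vee$. Hence $I$ is, up to $\approx$, the trace dual of $I^\vee$. This reads $a\cT^*\approx(a^\vee)^{-1}\cT$, which is the theorem.
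\end{proof}

The prime $\gp_f$ of $\cT_\infty$ defined by $f$ need not be good. One half of the theorem still holds there.

\begin{prop}\label{atf}
There is $j\in\bT\setminus\gp_f$ with $j\eta^{-1}\in\bT^*$.
\end{prop}

\begin{proof}
By Lemma \ref{three}(1) and duality, the first graded piece of $\mathrm D(H_c)$ is free over $\cT$. It is generated by the vector $\xi$ dual to $\omega^\vee$. Define $\xi^\vee$ in the same way. In the Fontaine--Laffaille range the Hodge--Tate decomposition has denominators bounded in terms of $p$. So we may view $\xi$ in $p^{-n}H_c\otimes\cO_{\C_p}$, with $n$ independent of $N$, and likewise $\xi^\vee$.

For $\gamma\in G_{\widetilde F}$ and $t\in\cT$ we have
\begin{equation}\label{HT}
\langle t\gamma\xi,\xi^\vee\rangle=\operatorname{Tr}(t\,s_\gamma\,\eta^{-1}),
\qquad s_\gamma=\langle\gamma\,(e^\vee)^{-1},e^{-1}\rangle ,
\end{equation}
where $\gamma$ acts $\C_p$-linearly. After increasing $n$, the element $(pj_0)^ns_\gamma$ lies in $\cT\otimes\cO_{\C_p}$. By \eqref{HT}, a bounded power of $p$ times $(pj_0)^ns_\gamma\eta^{-1}$ lies in $\cT^*\otimes\cO_{\C_p}$.

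We have $s_\gamma(f)\neq0$ as soon as $\gamma$ moves the relevant Hodge--Tate line in every $V_f^\tau\otimes\C_p$. If $f$ is not CM, a Zariski general $\gamma$ does so. If $f$ is CM, a complex conjugation does. Now apply a continuous $E$-linear form $\C_p\to E$ which does not kill the line $E\,s_\gamma(f)$, and clear denominators.
\end{proof}

\begin{rque}\label{indep}
Formula \eqref{HT} and the non-vanishing of $s_\gamma$ also show that $\eta_S(g)$ does not depend on $\iota$. Hence neither does $\Omega_f$.
\end{rque}

\section{Raising and lowering the level.}

\subsection{Characteristic zero.}

\begin{prop}\label{crossing}
Let $\gq$ be a good prime of residue characteristic $0$, and let $v\in\Sigma$. Suppose that $\rho_\gq|_{G_{F_v}}\cong\mu\oplus\mu(1)$. Then $\gq$ lies on a component of $\Spec\cT_\infty$ on which $I_v$ acts by the scalar $\mu$. It also lies on a component of the same inertial type on which $\ell_v=0$.
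\end{prop}

\begin{proof}
Partition $\cF_N$ according to inertial type and monodromy at $v$. There are boundedly many classes, so $\Spec\cT_\infty$ is the union of the spectra of their limit Hecke algebras. As $\gq$ has characteristic $0$, it can lie only on two of them. One is $\cT^{\rm old}_\infty$, for the $\mu$-twists of unramified representations. The other is $\cT^{\rm St}_\infty$, for the Steinberg representations of the same type.

Each of these two algebras has the support of a free $\Lambda$-module, as in \S\ref{limit}. For $\cT^{\rm St}_\infty$ one uses a quaternion algebra ramified at $v$. So both spectra are unions of components, and we must show that $\gq$ lies on both.

\emph{Raising.} Suppose $\gq\notin\Spec\cT_\infty^{\rm St}$. Then some element of $\bT\setminus\gq$ vanishes on all forms which are not old. So $\bT$ and $\bT^{\rm old}$ agree at $\gq$, and so do their duals.

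The proof of Theorem \ref{different} also applies to $\bT^{\rm old}$, with the twisted spherical vector at $v$ in place of the Whittaker vector. The projector onto this vector has a fixed denominator, which is harmless because $p\notin\gq$. Hence $\eta/\eta^{\rm old}$ is a unit at $\gq$. By the Rankin--Selberg formula this ratio is a non-zero constant times $L_v(\Ad^0,1)^{-1}$, hence a non-zero constant times $\ell_v$. But $\ell_v\in\gq$, a contradiction.

\emph{Lowering.} This is Mazur's principle. Suppose $\gq\notin\Spec\cT^{\rm old}_\infty$, so that $\gq\in\Spec\cT_\infty^{\rm St}$. After twisting by a global character we may assume that $\mu$ is unramified. Take the Shimura curve of discriminant $v$ if $d$ is even. If $d$ is odd, take the one of discriminant $1$ with Iwahori level at $v$. Let $X_N$ be its $H^1$, with the data of $M_N$ away from $v$. These modules are boundedly generated and $\mathbf X_\gq\neq0$.

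The curve is semistable at $v$, so $X_N$ has a weight filtration with graded pieces ${\rm gr}_0,{\rm gr}_1,{\rm gr}_2$ (\cite{Ca}; see \cite{Ja,Ra}). Let $\partial:C^0\to C^1$ be the cochain complex of the dual graph. Then ${\rm gr}_0=\operatorname{coker}\partial$ and ${\rm gr}_2=\ker\partial^t$. The monodromy is the natural map ${\rm gr}_2\to{\rm gr}_0$, so its cokernel is a subquotient of $C^0$.

For $d$ even, ${\rm gr}_1=0$ and $C^0$ consists of old forms on the definite algebra. For $d$ odd, ${\rm gr}_1$ is old and $C^0$ vanishes at $\rho$. In both cases the inertia coinvariants of $\mathbf X_\gq$ equal ${\rm gr}_2$, on which $\Frob_v^2$ acts by a scalar. On the other hand $\mathbf X\otimes\kappa(\gq)$ is a non-zero sum of copies of a twist of $\rho_\gq$. It is therefore unramified at $v$, with Frobenius eigenvalues in the ratio $q_v$. This forces $q_v^2=1$ in characteristic $0$, which is absurd.
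\end{proof}

\subsection{Characteristic $p$.}

For $v\in\Sigma$ let $X_v$ be the moduli scheme of framed two-dimensional representations of the Weil group of $F_v$, with the determinant of $V_f$ and the wild inertial type of $\rho$. It is reduced, flat and a local complete intersection over $\cO$, of relative dimension $3$ \cite{Sh,DHKM}. In characteristic $0$ it is singular only at the points $\mu\oplus\mu(1)$. There two smooth branches cross: on one the monodromy vanishes, and on the other $\ell_v$ does. The next lemma is the local part of Carayol's lemma.

\begin{lemma}\label{types}
Let $C_a$ be the components of the strict henselization of $X_v$ at a generic point of its special fibre. Each is the spectrum of a discrete valuation ring with uniformizer $\varpi$. There are an involution $a\mapsto a'$ with a fixed point, an integer $n\in\{1,2\}$, and representations $\sigma_a$ of a maximal compact subgroup, such that:
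\begin{enumerate}
\item the multiplicity of $\sigma_a$ in the generic representations on $C_b$ is $\frac n2(1_{b=a}+1_{b=a'})$;
\item the semisimplified reductions of the $\sigma_a$ agree, up to the reduction of a character which occurs on no $C_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta^\pm$ be the $p$-part of a cyclic group of order $q_v\mp1$. After a twist, the determinant has order prime to $p$ on inertia. A reducible representation in characteristic $p$ either deforms to case (i) below, or has non-scalar unipotent inertia up to twist. So there are three cases.

(i) The representation is a sum of two characters whose ratio has infinite order. Its deformations are sums of characters, so $X_v$ is \'etale locally smooth over $\cO[\Delta^+]$.

(ii) It is irreducible. If it is irreducible on inertia, it is unobstructed. Otherwise its deformations are induced from the unramified quadratic extension, and $X_v$ is smooth over $\cO[\Delta^-]$.

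(iii) Up to twist, a generator $t$ of tame inertia is regular unipotent. A lift of $t$ is conjugate to its $q_v$-th power if and only if they have the same trace. The possible Frobenius elements then form a torsor under a smooth group. So $X_v$ is smooth over the reduced finite $\cO$-scheme whose points are the numbers $\zeta+\zeta^{-1}$, with $\zeta$ of order dividing $\#\Delta^\pm$.

This gives the first assertion. If there is one component, take for $\sigma_a$ the induced Whittaker character. Otherwise $q_v\equiv\pm1\pmod p$ and we use the types of \cite{He}, whose reductions are computed in \cite{Sh}.

In case (i) with unramified ratio, let $a'=a^{-1}$ and $n=2$, and induce $a\otimes a^{-1}$ from the Iwahori subgroup. In all other cases let $a'=a$ and $n=1$, and let $\sigma_a$ be the type of $C_a$. In cases (i) and (ii) these representations have the same reduction. In case (iii) their reductions are ${\rm St}$ and ${\rm St}\pm1$, up to twist, and the character $1$ occurs on no $C_b$.
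\end{proof}

\section{Modularity at good primes.}

\begin{theo}\label{RT}
Let $\gp$ be a good prime of $\cT_\infty$. Then $\cR_{\infty,\gp}\to\cT_{\infty,\gp}$ is an isomorphism of complete intersections. Moreover $u=(u_{S_N})$ is a unit of $\bT_\gp$.
\end{theo}

The good locus is open and does not contain the closed point. After specializing we may assume that $\cT_\infty/\gp$ has dimension one. Then $\rho_\gp$ has a lattice lifting $\rho$ over a complete discrete valuation ring $\cD$ with finite residue field. Let $\mathbb K$ be its fraction field, which has characteristic $0$ or $p$.

\subsection{More auxiliary primes.}

Let $G_N$ be the Galois group over $F$ of the maximal pro-$p$ extension of $F(\rho,\zeta_p)$ unramified outside $S_Np$. Its pro-$p$ part has boundedly many generators. Let $G_\infty$ be the inverse limit, over $a$, of the ultraproducts of the quotients of $G_N$ by the $a$-th Frattini subgroup of this part. It is a finitely generated profinite group, and $\rho_\gp$ and $\chi_p$ are continuous representations of it. With finite coefficients, its $H^1$ is the ultraproduct of the $H^1(G_N)$.

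\begin{lemma}\label{kill}
Let $0\neq z\in H^1(G_\infty,\Ad^0\rho_\gp(1))$. There is $\gamma\in G_\infty$ such that $\chi_p(\gamma)=1$, the matrix $\rho(\gamma)$ has distinct eigenvalues, and $z(\gamma)\notin(\gamma-1)\Ad^0\rho_\gp$.
\end{lemma}

\begin{proof}
As $U$ has no invariants in $\Ad^0\rho_\gp$, we have $z|_U\neq0$. On $\ker\chi_p$ the class $z$ defines a deformation $\rho_z$ over $\mathbb K[\varepsilon]$. The $\mathbb K$-span of $\rho_z(U)$ is an algebra which surjects onto $M_2(\mathbb K)$. If it were proper, it would be conjugate to $M_2(\mathbb K)$, and $z|_U$ would vanish. So it is $M_2(\mathbb K[\varepsilon])$.

Take $\gamma_0$ as in Lemma \ref{residual}. Then $\tr\rho_z(\gamma)\notin\mathbb K$ for some $\gamma\in\gamma_0U$. This means $\tr(z(\gamma)\rho_\gp(\gamma))\neq0$, as required.
\end{proof}

By the lemma and Chebotarev's theorem, there is a Taylor--Wiles family $Q'\supset Q$ whose new primes detect all of $H^1(G_\infty,\Ad^0\rho_\gp(1))$. Let $r'$ be its size. We mark its objects with a prime.

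Apply the Greenberg--Wiles formula to the adjoint lattice modulo $\gm_\cD^n$, at level $N$. We impose the zero condition at $\Sigma$, the Fontaine--Laffaille condition at $p$, and no condition at $Q'_N$. The terms at $p$ and $\infty$ cancel, and each prime of $Q'_N$ contributes $n$. Dual Selmer classes vanish at $Q'_N$. So in the limit over $N$ the dual Selmer group has length bounded independently of $n$, as do the two global $H^0$. Letting $n$ grow, the Selmer group over $\mathbb K$ has dimension
\begin{equation}\label{GW}
r'-\textstyle\sum_{v\in\Sigma}\dim H^0(F_v,\Ad^0\rho_\gp).
\end{equation}

Write $\cD$ as a quotient of $\cO'[[t]]$ with $\cO'/\cO$ unramified. Let $W$ be the completed localization of $\cO'[[t]]$ at the kernel, a discrete valuation ring with residue field $\mathbb K$. For $X=\Lambda'$, $\cR'_\infty$ or $M'_\infty(\sigma)$, complete $X\widehat\otimes_\cO\cO'[[t]]$ at its $\mathbb K$-point and adjoin three frame variables for each $v\in\Sigma$. Call the result $\widehat X$. This is a faithfully flat regular base change at $\gp$.

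Let $\cP$ be the power series ring in $r'$ variables over the completed local ring of $(\prod_{v\in\Sigma}X_v)_W$ at $\rho_\gp$. By \eqref{GW} there is a surjection $\cP\to\widehat\cR'_\infty$. The ring $\cP$ is a reduced complete intersection of dimension $1+3\#\Sigma+r'=\dim\widehat\Lambda'$. Hence each $\widehat M'_\infty(\sigma)$ is zero or a maximal Cohen--Macaulay $\cP$-module.

\subsection{All components occur.}

\begin{lemma}
$\widehat M'_\infty$ is a faithful $\cP$-module.
\end{lemma}

\begin{proof}
Its support is a non-empty union of components, and $\Spec\cP$ is connected in codimension one. So it suffices to take a height one prime $\gq$ in the support, and to show that every component through $\gq$ is in the support. The morphism $\Spec\cP\to\prod X_v$ is regular, so $\gq$ maps to a point of codimension at most one.

Suppose $p\notin\gq$. Then at most one $X_v$ is singular at $\gq$. If one is, exactly two components pass through $\gq$. The prime of $\cT'_\infty$ below $\gq$ is contained in $\gp$, so it is good. Both components occur by Proposition \ref{crossing} and going down.

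Suppose $p\in\gq$. Then $\gq$ maps to a generic point of the special fibre of each $X_v$. After strict henselization the components through $\gq$ are indexed by tuples $a=(a_v)$ as in Lemma \ref{types}. Consider the length of $\widehat M'_\infty(\bigotimes\sigma_{a_v})/\varpi$ at $\gq$. By exactness and Lemma \ref{types}(2), it does not depend on $a$.

By \S\ref{limit}(c) and Lemma \ref{types}(1), this length is a fixed constant times the proportion of the orbit of $a$, under the involutions, which lies in the support. That proportion is non-zero for some $a$, and it is $0$ or $1$ for a fixed point. So it is always $1$.
\end{proof}

\subsection{Proof of Theorem \ref{RT}.}

By the lemma, $\cR'_{\infty,\gp}=\cT'_{\infty,\gp}$ is a reduced complete intersection, over which $M'_{\infty,\gp}$ has generic rank one. Let an exponent $h$ denote henselization at $\gp$, or at the prime below it. Then $\cR_\infty'^h$ is free over $\Lambda'^h$, of the same rank $n$ as $M_\infty'^h$. Set the new variables $y_i$ equal to zero. We find that $\cR_\infty^h$ is a complete intersection, and that $\cR_\infty^h$ and $M^h_\infty$ are both free of rank $n$ over $\Lambda^h$.

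By \S\ref{limit}(a) and Nakayama's lemma there is a surjection $(\bB^h)^n\to\bT^h$. The ultraproduct of the rings $B_N[1/p]$ is a localization of $\bB$ at non-zero-divisors. Over it $\bT$ and $\mathbf M$ are isomorphic, by multiplicity one. So the surjection is injective, and $\bT^h$ is free of rank $n$ over $\bB^h$. It follows that $\cR_\infty^h=\cT_\infty^h$, which is the first assertion.

Now $\bT^h$ is a finite free complete intersection over $\bB^h$. By Tate's theorem, $\Fitt(\Omega_{\bT^h/\bB^h})$ is generated by one element $J$, and $J^{-1}$ generates the trace dual of $\bT^h$ over $\bB^h$. This dual is the base change of the trace dual of $\bT$ over $\bB$. Indeed the latter is defined by finitely many integrality conditions, so it commutes with flat base change.

The image of $\Fitt(\Omega_{\bR/\bB})$ in $\bT^h$ has the form $J\mathfrak a$. In $\cT^h_\infty=\cR^h_\infty$ it becomes $(J)$, and $J\neq0$ there by \S\ref{limit}(c). Nakayama's lemma gives $\mathfrak a=(1)$.

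The different of $B_N/\cO$ and the ideal $\Fitt(\Omega_{B_N/\cO})$ are both generated by $\#\Delta_N$. Hence $\Fitt(\Omega_{\cR_N/\cO})\,\cT_N^*$ contains the product of $\Fitt(\Omega_{\cR_N/B_N})$ with the relative trace dual. On the other hand
\begin{equation}\label{kahler}
\Fitt(\Omega_{\cR_N/\cO})\,\cT_N^*\subset\cT_N,
\end{equation}
because the K\"ahler different is contained in the Dedekind different. So the ultraproduct of the ideals \eqref{kahler} is the unit ideal at $\gp$. By \eqref{fitt} and Theorem \ref{different}, it is generated at $\gp$ by $\theta/\eta=u$. \qed

\section{Cardinality of the adjoint Selmer group.}

Take the family of Proposition \ref{family}. By Theorem \ref{RT}, $u$ is an invertible function on the good locus of $\Spec\cT_\infty$, which contains all generic points. By Proposition \ref{atf}, \eqref{fitt} and \eqref{kahler}, we also have $ju\in\bT$ for some $j\notin\gp_f$. So $u$ is regular at $\gp_f$, with value $\lim u_{S_N}(f)$.

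Let $C$ be the normalization of a component through $\gp_f$. It is a normal local scheme, finite over $\Lambda$, and its primes of height one lie over primes of height one of $\Lambda$. Enlarging $\Sigma$ does not change $C$.

\begin{prop}\label{unit}
After adding at most one prime to $\Sigma$, the function $u$ is a unit on $C$.
\end{prop}

\subsection{The case $d\geq3$.}

By Proposition \ref{family}(2) with $s=0$, the reducible locus has codimension at least $2$ in $C$. By part (1), every prime of height one is good. So $u$ has trivial divisor, and it is a unit.

\subsection{The case $d=2$.}

There are finitely many reducible prime divisors $D_i$ of $C$. They have characteristic $0$, and all other prime divisors are good.

Let $w\notin\Sigma$ split completely in $F(\rho,\zeta_p)$, so that $\ell_w$ vanishes at the closed point. Let $x_{i,w}$ be a generic point of $D_i\cap\{\ell_w=0\}$. By Proposition \ref{family}(2) with $s=1$, it has codimension $2$ in $C$ and characteristic $0$. By the case $s=2$, different primes $w$ give different points. Only finitely many points of codimension $2$ lie on two of the $D_i$. We can therefore choose $w$ so that, for every $i$, the point $x_{i,w}$ lies on no other $D_{i'}$. Add $w$ to $\Sigma$.

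Consider a component of $\Spec\cT_\infty$ of trivial inertial type at $w$ on which $\ell_w=0$. Its reducible locus has codimension at least $2$. As in the case $d\geq3$, the function $u$ is a unit on its normalization.

Let $Z$ be a component of $\{\ell_w=0\}\subset C$ through $x_{i,w}$. Its generic point is good and has characteristic $0$. By Proposition \ref{crossing}, it maps into a component of the kind just considered. Hence $u|_Z$ and $u^{-1}|_Z$ are integral over $\cO_Z$.

Suppose that $u$ has non-zero order along $D_i$. No other zero or pole of $u$ passes through $x_{i,w}$. By normality, $u$ or $u^{-1}$ is regular at $x_{i,w}$ and vanishes there. Its restriction to $Z$ is then a non-unit with integral inverse, which is impossible. So $u$ has trivial divisor, and Proposition \ref{unit} is proved.

\subsection{End of the proof of Theorem A.}

Evaluate $u$ at a $\overline{\Z}_p$-point of $C$ above $\gp_f$. By Proposition \ref{unit}, $\lim u_{S_N}(f)$ is a $p$-adic unit. So for some $N$, the elements $\Theta_{S_N}(f)$ and $\eta_{S_N}(f)$ differ by a unit. In particular $\Theta_{S_N}(f)\neq0$. Compare Lemma \ref{theta} with \eqref{eta}: the Euler factors at $S_N$ cancel, and we obtain \eqref{BK}. \qed

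\end{document}
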